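\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\FCP}{FCP}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\HP}{HP}
\newcommand{\defn}[1]{\emph{#1}}

\numberwithin{equation}{section}

\title[Complementary partitions for arbitrary corners]{Complementary higher dimensional partitions for arbitrary sets of corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

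\begin{document}

\begin{abstract}
Schreier-Aigner found the generating function of higher dimensional partitions whose mirror images, placed at every second corner of a box, fill the box. We treat an arbitrary set $C$ of corners. We prove a substitution formula for a refined generating function, of which his theorem is the simplest case. It gives an explicit formula whenever $C$ is a binary linear code whose circuits have at most three elements. For all other linear codes the refined series specialises to that of self-complementary partitions of dimension at least three. For every $C$, linear or not, we determine the logarithm of the number of such partitions up to a constant factor, uniformly in the box.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

A \defn{$d$-dimensional partition} is a finitely supported array $(\pi_{i_1,\ldots,i_d})$ of non-negative integers which does not increase when an index is raised. We identify it with its \defn{Ferrers diagram}, the order ideal of $\N_{>0}^{d+1}$ formed by stacks of unit cubes of these heights. For $d=2$, MacMahon \cite{MacMahon} showed that an $(a,b,c)$-box contains
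\[
\PP(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}
\]
partitions. A partition is \defn{self-complementary} if it and its image under the reflection in the centre of the box fill the box without overlap. Stanley \cite{Stanley} counted the self-complementary plane partitions:
\begin{equation}
\label{eq: Stanley}
\SC(a,b,2c)=\PP\big(\lfloor a/2\rfloor,\lceil b/2\rceil,c\big)\,\PP\big(\lceil a/2\rceil,\lfloor b/2\rfloor,c\big).
\end{equation}
Neither formula has a known analogue for $d\geq3$. An and Mui \cite[Section 3.1]{AnMui} showed that the number of self-complementary $d$-dimensional partitions in a cube of even side $n$ is $\exp(\Theta(n^d))$, and they record the constant in the exponent as apparently open for $d\geq 3$.
\medskip

Schreier-Aigner \cite{SA} discovered a relative of self-complementarity which can be enumerated in every dimension. Given a set $C$ of corners of a box, he calls a plane partition \defn{$C$-complementary} if its mirror images at these corners fill the box without overlap. In higher dimensions he takes for $C$ every second corner, and calls the resulting partitions \defn{fully complementary}. If $\FCP(\n)$ is the set of these in a $(2n_1,\ldots,2n_{d+1})$-box, his main result \cite[Theorem 1.1]{SA} is
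\begin{equation}
\label{eq: SA}
\sum_{\n\in\N_{>0}^{d+1}}|\FCP(\n)|\,\x^\n=\frac{d+1-\sum_i x_i}{1-\sum_i x_i}\prod_{i=1}^{d+1}\frac{x_i}{1-x_i}.
\end{equation}
(We have subtracted the terms which he assigns to boxes with one side of length zero.) Subsequent work of Inoue \cite{Inoue} and Cheng \cite{Cheng} concerns the quasi symmetry classes of plane partitions introduced in the same paper. We are not aware of any enumeration for other sets of corners in higher dimensions, and the aim of this paper is to treat all of them.
\medskip

Put $D=d+1$ and $[n]=\{1,\ldots,n\}$. We fix a set $O\subseteq[D]$, the \defn{odd sides}, and suppress it in the notation. For $\n\in\N_{>0}^D$ we use the centred box
\[
B(\n)=\{y\in\mathbb{Z}^D:\ |y_i|\leq n_i\text{ for all }i,\ \ y_i\neq0\text{ for }i\notin O\},
\]
ordered componentwise. Its $i$-th side has length $2n_i+1$ if $i\in O$ and $2n_i$ otherwise, so every box with sides at least $2$ occurs. Partitions in this box are its order ideals. A \defn{corner} is a subset $I\subseteq[D]$, and $\rho_I$ changes the signs of the coordinates in $I$. For a non-empty set $C$ of corners, an order ideal $\lambda$ is $C$-complementary if each point of the box lies in $\rho_I(\lambda)$ for exactly one $I\in C$. Let $\CP_C(\n)$ be the set of these ideals and $Z_C(\x)=\sum_{\n\in\N_{>0}^D}|\CP_C(\n)|\,\x^\n$.

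We say that $\lambda$ \defn{reaches side $i$} if it contains a point with $y_i=n_i$, and we define
\[
F_C(\x;\z)=\sum_{\n\in\N_{>0}^D}\ \sum_{\lambda\in\CP_C(\n)}\ \prod_{i=1}^D x_i^{n_i-1}\omega_i(\lambda),
\qquad
\omega_i(\lambda)=\begin{cases}z_i&\lambda\text{ reaches side }i,\\ 1-x_i&\text{otherwise.}\end{cases}
\]
This series refines $Z_C$, because
\begin{equation}
\label{eq: F to Z}
Z_C(\x)=F_C(\x;\one-\x)\prod_{i=1}^D\frac{x_i}{1-x_i}.
\end{equation}
Suppose that $[D]$ is divided into non-empty blocks $P_1,\ldots,P_r$ and that $\Cb$ is a non-empty set of subsets of $[r]$. The \defn{inflation} of $\Cb$ is the set of all $I\subseteq[D]$ for which $\overline{I}=\{j:|I\cap P_j|\text{ is odd}\}$ belongs to $\Cb$. We abbreviate $x_P=\sum_{i\in P}x_i$ and $z_P=\sum_{i\in P}z_i$.

\begin{thm}
\label{thm: inflation}
Let $C$ be the inflation of an arbitrary set of corners $\Cb$. If a block contains two odd sides, then $F_C=0$. Otherwise
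\[
F_C(\x;\z)=F_{\Cb}(x_{P_1},\ldots,x_{P_r};\,z_{P_1},\ldots,z_{P_r}),
\]
where on the right the side $j$ is odd exactly if $P_j$ meets $O$.
\end{thm}

For $r=1$ and $\Cb=\{\emptyset\}$ the only $\Cb$-complementary ideal is the whole interval, so $F_{\Cb}=z/(1-x)$. The inflation consists of the even subsets of $[D]$, and the theorem together with \eqref{eq: F to Z} gives \eqref{eq: SA}.
\medskip

We call $C$ a \defn{group} if it is closed under the symmetric difference $I+J$, that is, if it is a binary linear code. Its \defn{circuits} are its minimal non-empty members, and every member is a disjoint union of circuits. An index $i$ is a \defn{loop} if $\{i\}\in C$. The remaining indices fall into \defn{blocks}, where two of them share a block if they form a circuit. Three blocks form a \defn{triangle} if some circuit consists of one element of each, and a block in no triangle is \defn{isolated}. The next result has both \eqref{eq: Stanley} and \eqref{eq: SA} as special cases, and its proof uses the former. It applies in particular to all groups with at least $2^{d-1}$ corners.

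\begin{thm}
\label{thm: formula}
Let $C$ be a group whose circuits have at most three elements and are not contained in $O$. Then
\[
Z_C(\x)=\prod_{i=1}^D\frac{x_i}{1-x_i}\ \prod_{P\text{ isolated}}\frac{|P|-x_P}{1-x_P}\ \prod_{\text{triangles }\{P_1,P_2,P_3\}}\Phi_{P_1,P_2,P_3},
\]
where
\[
\Phi_{P_1,P_2,P_3}=\sum_{\m\in\N_{>0}^3}\Bigg(S(\m)-\sum_{j=1}^3\frac{|P_j|-1}{|P_j|-x_{P_j}}\,S(\m-e_j)\Bigg)\prod_{j=1}^3\big(|P_j|-x_{P_j}\big)\,x_{P_j}^{m_j-1}.
\]
Here $e_j$ is the $j$-th unit vector, and $S(\m)$ is the number \eqref{eq: Stanley} of self-complementary plane partitions in the box with sides $2m_j+|P_j\cap O|$.
\end{thm}

The bound three is the natural limit. We show in Proposition~\ref{prop: deletion} that, for even sides, a formula for $F_C$ for any one group with a larger circuit would count self-complementary partitions of some dimension $d\geq3$.
\medskip

In the absence of a formula one asks for the order of growth, and this we determine without any assumption on $C$. It depends only on the finite set $\T=\CP_C(\one)$ of solutions in the smallest box. Call $W\subseteq[D]$ a \defn{wall} if there are distinct $A,A'\in\T$ such that, for every $i\in W$, the hyperplane $y_i=0$ strictly separates $A\setminus A'$ from $A'\setminus A$. Let $\HP(\n_W)$ be the number of all order ideals of $\prod_{i\in W}[n_i]$.

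\begin{thm}
\label{thm: growth}
Let $C$ be any set of corners. If $\T=\emptyset$, then $\CP_C(\n)=\emptyset$ for all $\n$. Otherwise, for all $\n$,
\begin{equation}
\label{eq: sandwich}
\mu(\n)\leq|\CP_C(\n)|\leq\mu(\n)^{9^D},\qquad\text{where }\ \mu(\n)=\max_{W\text{ wall}}\HP(\n_W).
\end{equation}
Let $w$ be the largest size of a wall; if there is no wall, put $w=0$ and $\mu(\n)=1$. If $w\leq1$, then $|\CP_C(\n)|$ is a polynomial in $\n$. If $w\geq2$, then
\[
\log|\CP_C(n,\ldots,n)|=\Theta(n^{w-1}).
\]
If $w\geq3$, then $Z_C$ is not D-finite.
\end{thm}

For groups the walls can be read off directly. As a consequence we learn exactly when the generating function is rational, as it is in \eqref{eq: SA}.

\begin{thm}
\label{thm: groups}
\begin{enumerate}
\item For a group $C$, there exist $C$-complementary partitions if and only if no circuit is contained in $O$. In this case $W$ is a wall if and only if it is contained in a circuit of size at least two, and $Z_C$ is rational if and only if all circuits have at most two elements.
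\item There is a set of corners $C$, not a group, for which $w=2$ and $Z_C$ is not rational.
\end{enumerate}
\end{thm}

Thus for a group the exponent in Theorem~\ref{thm: growth} is one less than the size of the largest circuit. The case $C=\{\emptyset,[D]\}$ is the estimate of An and Mui. We do not determine the constant in the exponent, and we do not know whether $Z_C$ is D-finite for every $C$ with $w=2$.

Several ingredients come from earlier work. The lattice paths in Section~\ref{sec: inflation} extend those of \cite[Proposition 2.2 and Remark 2.3]{SA}, where odd sides are also discussed for the fully complementary case. For $O=\emptyset$, the elements of $\T$ are tiles of the binary Hamming space in the sense of \cite{CLVZ}; see also \cite{CM}. The construction in Section~\ref{sec: walls of groups} is the usual choice of coset leaders of minimal weight. The example in Section~\ref{sec: irrational} uses a device familiar from non-linear perfect codes \cite{Phelps}, namely letting a linear code depend on further coordinates.

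We prove Theorem~\ref{thm: inflation} in Section~\ref{sec: inflation}, Theorem~\ref{thm: formula} in Section~\ref{sec: small circuits}, and the last two theorems in Section~\ref{sec: arbitrary}.

\section{Inflated sets of corners}
\label{sec: inflation}

\subsection{Slices of Ferrers diagrams}

The blocks can be inflated one after the other. We may therefore assume that $C$ arises from $\Cb$ by replacing a single index by a block $P$. Let $E$ be the group of even subsets of $P$. For each member of $\Cb$, the corners $I$ for which $\overline I$ is this member form a coset of $E$.

If $k,l\in P$ are two odd sides, then a point with $y_k=y_l=0$ is fixed by $\rho_{\{k,l\}}$. It lies in an even number of the sets $\rho_I(\lambda)$, $I\in C$, whatever $\lambda$ is. This proves the first claim of Theorem~\ref{thm: inflation}. From now on $P$ contains at most one odd side. If there is one, we call it $o$ and speak of the \defn{odd case}.

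Write the box as $B_P\times B'$, where $B_P$ carries the coordinates in $P$. For order ideals $R\subseteq N$ of $B'$ put
\[
[N,R]=(\{-1\}\times N)\cup(\{1\}\times R).
\]
The pair $(N,R)$ is \defn{admissible} if $[N,R]$ is $\Cb$-complementary in $\{-1,1\}\times B'$. For all admissible pairs we have
\begin{equation}
\label{eq: size}
|N|+|R|=2|B'|/|\Cb|.
\end{equation}

\begin{lem}
\label{lem: mirror}
If $(N,R)$ and $(N',R')$ are admissible and $N\subseteq N'$, then $R'\subseteq R$.
\end{lem}
\begin{proof}
Let $u\in R'$ and fix $I\in\Cb$. There are $J\in\Cb$ and $(\varepsilon,u')\in[N,R]$ with $\rho_I(1,u)=\rho_J(\varepsilon,u')$. Since $u'\in N\subseteq N'$, the point $\rho_J(-1,u')$ lies in $\rho_J[N',R']$. It is also one of the two points $\rho_I(\pm1,u)$, both of which lie in $\rho_I[N',R']$. Hence $I=J$, and $(1,u)=(\varepsilon,u')\in[N,R]$.
\end{proof}

The \defn{slices} of a subset $\lambda$ of the box are the sets $\Lambda(y)=\{u\in B':(y,u)\in\lambda\}$ for $y\in B_P$. Clearly $\lambda$ is an order ideal if and only if all slices are order ideals and $\Lambda$ is order-reversing. Let $[\n_P]=\prod_{i\in P}[n_i]$. For $p\in[\n_P]$ and $k\in P$ let $p^{+k}$ be the point $-p$ with its $k$-th coordinate replaced by $p_k$. In the odd case let $p^\circ$ be the point $-p$ with its $o$-th coordinate replaced by $0$.

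\begin{lem}
\label{lem: slices}
An order ideal $\lambda$ is $C$-complementary if and only if the following hold.
\begin{enumerate}
\item $\Lambda(y)$ is empty whenever $y$ has two non-negative coordinates, and for each $p$ at most one of the slices $\Lambda(p^{+k})$, $k\in P$, is non-empty.
\item For each $p$, the sets $N(p)=\Lambda(-p)$ and $R(p)=\bigcup_k\Lambda(p^{+k})$ form an admissible pair.
\item In the odd case, all slices $\Lambda(p^\circ)$ are equal to one set $M$, and $(M,M)$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
If $\lambda$ is $C$-complementary, then it is disjoint from $\rho_{\{k,l\}}(\lambda)$ for distinct $k,l\in P$. If $y_k,y_l\geq0$, then $\rho_{\{k,l\}}(y)\leq y$, so $\Lambda(y)$ must be empty. Moreover $\rho_{\{k,l\}}(p^{+k})=p^{+l}$, and any two non-empty ideals of $B'$ share the minimum of $B'$. Hence (1) is necessary, and we assume it.

Fix $p$ and consider the points $y$ with $|y_i|=p_i$ for all $i\in P$. Put $\varepsilon(y)=-1$ if $y$ has an even number of positive coordinates, and $\varepsilon(y)=1$ otherwise. The group $E$ acts simply transitively on each of these two classes. By (1), each class contains at most one point with a non-empty slice, and this slice is $N(p)$ or $R(p)$ respectively. Summing over the cosets of $E$ in $C$ gives
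\[
|\{I\in C:\rho_I(y,u)\in\lambda\}|=|\{J\in\Cb:\rho_J(\varepsilon(y),u)\in[N(p),R(p)]\}|.
\]
So the points without a zero coordinate in $P$ are covered exactly once if and only if (2) holds.

In the odd case, $E$ also acts simply transitively on the points $y$ with $y_o=0$ and $|y_i|=p_i$ for $i\neq o$. Among them only $p^\circ$ can have a non-empty slice. The same count shows that the corresponding points $(y,u)$ are covered exactly once if and only if $(\Lambda(p^\circ),\Lambda(p^\circ))$ is admissible. If this holds for all $p$, then the slices $\Lambda(p^\circ)$ have the same size by \eqref{eq: size}. Since they grow with $p$, they coincide.
\end{proof}

\subsection{The generating function}

A \defn{profile} of length $m\geq1$ is a sequence of admissible pairs $(N_1,R_1),\ldots,(N_m,R_m)$ such that
\[
N_1\subseteq\cdots\subseteq N_m\qquad\text{and}\qquad R_t\neq\emptyset\ \text{ for }t<m.
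\]
In the odd case a profile comprises in addition an admissible pair $(M,M)$ with $M\subseteq N_1$. By Lemma~\ref{lem: mirror} we have $R_1\supseteq\cdots\supseteq R_m$, and in the odd case $M\supseteq R_1$. The set of profiles depends on $P$ only through whether we are in the odd case.

A \defn{path} for such a profile is a sequence $v^1=\one,v^2,\ldots,v^m$ in $[\n_P]$ with steps $v^{t+1}=v^t+e_{k_t}$, where $k_t\in P$. If $R_m\neq\emptyset$, the path comprises in addition a direction $k_m\in P$ with $v^m_{k_m}=n_{k_m}$.

\begin{prop}
\label{prop: bijection}
The $C$-complementary ideals $\lambda$ of $B_P\times B'$ are in bijection with the pairs consisting of a profile and a path for it. The ideal $\lambda$ reaches a side $k\in P$ if and only if $R_m\neq\emptyset$ and $k=k_m$. It reaches a side outside $P$ if and only if $N_m$ does.
\end{prop}
\begin{proof}
Let $\lambda$ be $C$-complementary. We say that $p\in[\n_P]$ has \defn{colour} $k$ if $\Lambda(p^{+k})\neq\emptyset$. For $p'\geq p$ we have $N(p')\supseteq N(p)$, and \eqref{eq: size} has two consequences.
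\begin{itemize}
\item[(a)] If $p$ has colour $k$ and $p'_k=p_k$, then $(p')^{+k}\leq p^{+k}$. So $p'$ has colour $k$ and $R(p')\supseteq R(p)$. Hence $p$ and $p'$ carry the same pair.
\item[(b)] If $R(p)=\emptyset$, then $p$ and $p'$ carry the same pair.
\end{itemize}
Start at $v^1=\one$. As long as $v^t$ has a colour $k_t$ with $v^t_{k_t}<n_{k_t}$, step to $v^{t+1}=v^t+e_{k_t}$. Let $v^m$ be the last point, and let $k_m$ be its colour if it has one. The pairs $(N_t,R_t)=(N(v^t),R(v^t))$, together with $M$ in the odd case, form a profile, and we have constructed a path for it.

For any profile and path, let $t(p)$ be the largest $t$ with $v^t\leq p$. Then
\begin{equation}
\label{eq: on hyperplane}
t=t(p)\ \text{ and }\ R_t\neq\emptyset\qquad\Longrightarrow\qquad p_{k_t}=v^t_{k_t}.
\end{equation}
For $t<m$ this follows from the maximality of $t$, and for $t=m$ from $v^m_{k_m}=n_{k_m}$. By (a), (b) and Lemma~\ref{lem: slices}, the non-empty slices of $\lambda$ are therefore
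\begin{equation}
\label{eq: reconstruction}
\Lambda(-p)=N_{t(p)},\qquad\Lambda(p^\circ)=M,\qquad\Lambda(p^{+k})=R_{t(p)}\ \text{ if }R_{t(p)}\neq\emptyset\text{ and }k=k_{t(p)}.
\end{equation}
Hence the profile and the path determine $\lambda$.

Conversely, take any profile and path, define slices by \eqref{eq: reconstruction}, and let all other slices be empty. We check that $\Lambda(y)\subseteq\Lambda(y')$ whenever $y$ covers $y'$ in $B_P$. For $y=-p$ this holds because $t(p)$ is weakly increasing in $p$. For $y=p^\circ$ the slice $\Lambda(y')$ is $M$ or one of the sets $N_t\supseteq M$. It remains to consider $y=p^{+k}$, where $t=t(p)$, $R_t\neq\emptyset$ and $k=k_t$. There are three cases.
\begin{itemize}
\item Let $y'=(p+e_i)^{+k}$ with $i\neq k$. Then $t(p+e_i)=t$ by \eqref{eq: on hyperplane}, so $\Lambda(y')=R_t$.
\item Let $p_k>1$ and $y'=(p-e_k)^{+k}$. Let $t'<t$ be maximal with $k_{t'}=k$. By \eqref{eq: on hyperplane} we have $v^{t'}_k=p_k-1$. Thus $t(p-e_k)=t'$ and $\Lambda(y')=R_{t'}\supseteq R_t$.
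\item Let $p_k=1$, and let $y'$ be $-p$ or, if $k=o$, the point $p^\circ$. Then $\Lambda(y')$ is $N_t$ or $M$, and both contain $R_t$.
\end{itemize}
So the slices define an order ideal, which is $C$-complementary by Lemma~\ref{lem: slices}. Since $t(v^t)=t$, the first construction returns the given profile and path.

Finally, $\lambda$ reaches side $k\in P$ exactly if some $p$ with $p_k=n_k$ has colour $k$. By \eqref{eq: on hyperplane} such a $p$ has $t(p)=m$, which gives the stated condition. The last claim holds because $N_m$ is a slice and contains all other slices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: inflation}]
Fix $B'$ and a profile. By Proposition~\ref{prop: bijection}, the factors of $F_C$ belonging to the sides outside $P$ are then fixed. We sum the remaining factors over all $\n_P$ and all paths, starting with fixed steps $k_1,\ldots,k_{m-1}$. Note that $\sum_{n\geq v}x^{n-1}(1-x)=x^{v-1}$.

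If $R_m=\emptyset$, then $\n_P$ is subject only to $\n_P\geq v^m$, and the sum is
\[
\prod_{i\in P}x_i^{v_i^m-1}=x_{k_1}\cdots x_{k_{m-1}}.
\]
If $R_m\neq\emptyset$, we also choose $k_m$, set $n_{k_m}=v^m_{k_m}$, and obtain $x_{k_1}\cdots x_{k_{m-1}}z_{k_m}$. Summing over all $k_t\in P$, the profile contributes $x_P^{m-1}$ in the first case and $x_P^{m-1}z_P$ in the second.

The same computation for a block with one element expresses $F_{\Cb}$ as a sum over the same profiles, with contributions $x^{m-1}$ and $x^{m-1}z$. The theorem follows.
\end{proof}

\begin{rem}
For fully complementary partitions $B'$ is a point, and there is one profile of each length. The directions $k_m,\ldots,k_1$ are then the steps of the lattice path in \cite[Remark 2.3]{SA}.
\end{rem}

\section{Groups with small circuits}
\label{sec: small circuits}

\subsection{Proof of Theorem~\ref{thm: formula}}

If $C_1$ and $C_2$ are sets of corners on disjoint index sets, their \defn{product} is $C_1\times C_2=\{I\cup J:I\in C_1,\ J\in C_2\}$.

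\begin{lem}
\label{lem: product}
We have $F_{C_1\times C_2}=F_{C_1}F_{C_2}$.
\end{lem}
\begin{proof}
The product of a $C_1$-complementary and a $C_2$-complementary ideal is $(C_1\times C_2)$-complementary, and it reaches the same sides as its factors. Conversely, let $\lambda$ be $(C_1\times C_2)$-complementary in $B_1\times B_2$, with projections $\lambda_1$ and $\lambda_2$. As $\lambda$ contains $\lambda_1\times\{\min B_2\}$, the sets $\rho_I(\lambda_1)$, $I\in C_1$, are pairwise disjoint. The same holds for $\lambda_2$. Therefore
\[
|\lambda|\leq|\lambda_1|\,|\lambda_2|\leq\frac{|B_1|}{|C_1|}\cdot\frac{|B_2|}{|C_2|}=|\lambda|.
\]
So $\lambda=\lambda_1\times\lambda_2$, and each $\lambda_j$ is $C_j$-complementary.
\end{proof}

\begin{lem}
\label{lem: triangle}
Let $C=\{\emptyset,[3]\}$, and let $S(\m)$ be the number of self-complementary plane partitions in $B(\m)$, where $m_j=0$ is allowed. Then
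\[
F_C(\x;\z)=\sum_{\m\in\N_{>0}^3}\x^{\m-\one}\Bigg(z_1z_2z_3\,S(\m)+\sum_{j=1}^3(1-x_j-z_j)\,S(\m-e_j)\prod_{l\neq j}z_l\Bigg).
\]
\end{lem}
\begin{proof}
A self-complementary ideal fails to reach side $j$ exactly if its layer $y_j=m_j$ is empty, or equivalently if its layer $y_j=-m_j$ is full. In that case it reaches both other sides. Removing these two layers shows that there are $S(\m-e_j)$ such ideals. All remaining ideals reach all three sides.
\end{proof}

Now let $C$ be as in Theorem~\ref{thm: formula}. It contains all sets of loops and all even subsets of each block. It is therefore the product of the groups $\{\emptyset,\{i\}\}$, one for each loop $i$, and of the inflation of a group $\Cb$ on the set of blocks.

The group $\Cb$ has no member of size one or two. Choosing one representative in each block turns a circuit of $\Cb$ into a circuit of $C$. Hence the circuits of $\Cb$ are exactly the triangles. Two distinct triangles are disjoint. Indeed, their sum would otherwise be a member of size two or four, and such a set is not a disjoint union of triangles. So $\Cb$ is a product of groups $\{\emptyset\}$, one for each isolated block, and of copies of $\{\emptyset,[3]\}$, one for each triangle.

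Since $O$ contains no circuit, loops are even sides, no block contains two odd sides, and each triangle has a block without an odd side. For a loop, the only solution is the negative half of the interval, so its series is $F=\sum_{n\geq1}x^{n-1}(1-x)=1$. The series of $\{\emptyset\}$ is $z/(1-x)$, and that of a triangle is given by Lemma~\ref{lem: triangle}. We multiply these by Lemma~\ref{lem: product}, substitute according to Theorem~\ref{thm: inflation}, and apply \eqref{eq: F to Z}. The last step replaces $z_P$ by $|P|-x_P$, and hence $1-x_P-z_P$ by $1-|P|$. This yields Theorem~\ref{thm: formula}. \qed
\medskip

As an example take $O=\emptyset$ and $C=\{\emptyset,\{1,2\},\{1,3,4\},\{2,3,4\}\}$. The $C$-complementary partitions are three-dimensional, and four copies of each fill the box. With $s=x_1+x_2$, their generating function is
\[
\frac{x_1x_2}{(1-x_1)(1-x_2)}\sum_{a,b,c\geq1}\Big((2-s)\PP(a,b,c)^2-\PP(a-1,b,c)^2\Big)s^{a-1}x_3^bx_4^c.
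\]
There are $7$ of them in a $(2,2,2,2)$-box and $17$ in a $(4,2,2,2)$-box.

\subsection{Larger circuits}

\begin{prop}
\label{prop: deletion}
Let $O=\emptyset$, and let $K$ be a circuit of a group $C$. For a suitable choice of values $z_i\in\{0,1\}$, $i\notin K$, and with $x_i=0$ for $i\notin K$, the series $F_C$ becomes the series $F_{\{\emptyset,K\}}$ of self-complementary $(|K|-1)$-dimensional partitions.
\end{prop}
\begin{proof}
For $i\notin K$ let $C'=\{I\in C:i\notin I\}$, regarded as a group on $[D]\setminus\{i\}$. If no member of $C$ contains $i$, then $F_C=F_{C'}\,z_i/(1-x_i)$ by Lemma~\ref{lem: product}, and we put $x_i=0$, $z_i=1$.

Otherwise we put $x_i=z_i=0$. This selects the solutions with $n_i=1$ of the form $\{-1\}\times N$. The members of $C'$ move such a set within the layer $y_i=-1$. The other members of $C$ form a coset of $C'$ and move it to the layer $y_i=1$. So $\{-1\}\times N$ is $C$-complementary if and only if $N$ is $C'$-complementary.

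In both cases we obtain $F_{C'}$. Removing all $i\notin K$ in turn leaves the group $\{\emptyset,K\}$.
\end{proof}

\section{Arbitrary sets of corners}
\label{sec: arbitrary}

\subsection{Reduction to the smallest box}

Let $Q=B(\one)\subseteq\{-1,0,1\}^D$ and $[\n]=\prod_i[n_i]$. For $s\in Q$ and $p\in[\n]$ write $sp=(s_1p_1,\ldots,s_Dp_D)$, and for $\lambda\subseteq B(\n)$ put
\[
\lambda_p=\{s\in Q:sp\in\lambda\}.
\]
For subsets $A,A'$ of $Q$ we write $A\preceq_iA'$ if $s_i=1$ for all $s\in A\setminus A'$ and $s_i=-1$ for all $s\in A'\setminus A$. In words, going up in $\preceq_i$ may remove points with $s_i=1$ and add points with $s_i=-1$, and it leaves the points with $s_i=0$ unchanged. This is a partial order. A set $W$ is a wall exactly if two distinct elements of $\T$ are comparable in $\preceq_i$ for every $i\in W$.

\begin{lem}
\label{lem: local}
The map $\lambda\mapsto(\lambda_p)_{p\in[\n]}$ is a bijection from $\CP_C(\n)$ onto the set of families $(A_p)_{p\in[\n]}$ in $\T$ which satisfy $A_p\preceq_iA_{p+e_i}$ whenever $p_i<n_i$.
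\end{lem}
\begin{proof}
Every point of $B(\n)$ has the form $sp$. Here $s$ is unique, and $p_i$ is unique unless $s_i=0$. So $\lambda$ is determined by the sets $\lambda_p$. Conversely, for a family as in the statement, membership of $s$ in $A_p$ does not depend on $p_i$ when $s_i=0$. Hence $\lambda=\{sp:s\in A_p\}$ satisfies $\lambda_p=A_p$.

A cover relation of $B(\n)$ in direction $i$ joins either $sp$ and $s(p+e_i)$ with $s_i\neq0$, or two points $sp$ and $s'p$ with $p_i=1$. Thus $\lambda$ is an order ideal if and only if all $\lambda_p$ are order ideals and $\lambda_p\preceq_i\lambda_{p+e_i}$ throughout. Since $(\rho_I\lambda)_p=\rho_I(\lambda_p)$, such an ideal is $C$-complementary if and only if all $\lambda_p$ are.
\end{proof}

For $p\in[\n]$ let $J(p)=\{i:1<p_i<n_i\}$. The next proposition is the key to the upper bound. It says that a $C$-complementary partition is determined by those faces of $[\n]$ whose directions form a wall.

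\begin{prop}
\label{prop: rigidity}
For distinct $\lambda,\lambda'\in\CP_C(\n)$ there is a point $p$ such that $\lambda_p\neq\lambda'_p$ and $J(p)$ is a wall.
\end{prop}
\begin{proof}
Among all $p$ with $\lambda_p\neq\lambda'_p$ choose one for which $J=J(p)$ is smallest. For $i\in J$, the two families agree at the points obtained from $p$ by changing $p_i$ to $1$ or to $n_i$. Call the common values $L_i$ and $H_i$ respectively. By Lemma~\ref{lem: local}, the set
\[
\mathcal{S}=\{A\in\T:\ L_i\preceq_iA\preceq_iH_i\text{ for all }i\in J\}
\]
contains $\lambda_p$ and $\lambda'_p$. Choose distinct $A,A'\in\mathcal{S}$ whose symmetric difference is as small as possible. We show that they are comparable in $\preceq_i$ for each $i\in J$.

Fix $i\in J$ and define
\[
A_\pm=(A\cap A')\cup\{s\in A\cup A':s_i=\pm1\}.
\]
The sets $A$ and $A'$ contain the same points with $s_i=0$, so
\begin{equation}
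\label{eq: uncross}
|A_-|+|A_+|=|A|+|A'|=2|Q|/|C|.
\end{equation}
The points of $A\cup A'$ with $s_i=-1$ lie in $H_i$, and those with $s_i=1$ lie in $L_i$. Hence any two points of $A_-$ lie together in one of $A,A',H_i$, and any two points of $A_+$ lie together in one of $A,A',L_i$. All these sets belong to $\T$. It follows that the sets $\rho_I(A_-)$, $I\in C$, are pairwise disjoint, and likewise for $A_+$. Thus $|A_\pm|\leq|Q|/|C|$, and by \eqref{eq: uncross} equality holds.

The set $A_-$ is a union of two order ideals, so $A_-\in\T$. The conditions defining $\mathcal{S}$ only require certain points to be present and certain others to be absent. As $A\cap A'\subseteq A_-\subseteq A\cup A'$, we get $A_-\in\mathcal{S}$. By the choice of $A$ and $A'$, the set $A_-$ equals $A'$ or $A$. In the first case $A\preceq_iA'$, and in the second $A'\preceq_iA$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: growth}}

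The cases $|\T|\leq1$ are immediate from Lemma~\ref{lem: local}. So let $|\T|\geq2$, which means that walls exist.

\emph{The lower bound.} Let $A,A'$ exhibit the wall $W$. Order $\prod_{i\in W}[n_i]$ componentwise, reversing the $i$-th factor if $A'\preceq_iA$. Given an order ideal $\nu$ of this poset, put $A_p=A$ if $(p_i)_{i\in W}\in\nu$, and $A_p=A'$ otherwise. These families satisfy the condition of Lemma~\ref{lem: local}, and they are distinct. Hence $|\CP_C(\n)|\geq\HP(\n_W)$.

\emph{The upper bound.} Choose a wall $W$, values $p_i\in\{1,n_i\}$ for $i\notin W$, and a point $s\in Q$. There are at most $3^D\cdot3^D$ such choices. For each of them, the set of all $(p_i)_{i\in W}$ with $sp\in\lambda$ is an order ideal of $\prod_{i\in W}[n_i]$, once the factors with $s_i=-1$ are reversed. There are at most $\mu(\n)$ possibilities for this ideal. By Proposition~\ref{prop: rigidity} these ideals together determine $\lambda$, which proves \eqref{eq: sandwich}.

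\emph{The case $w\geq2$.} For $k\geq2$, the number of order ideals of $[n]^k$ lies between $2^{n^{k-1}/k}$ and $4^{n^{k-1}}$. These bounds are standard. For the first, some level set of the coordinate sum is an antichain with at least $n^{k-1}/k$ elements. For the second, cut $[n]^k$ into $n^{k-2}$ squares, each of which has $\binom{2n}{n}$ ideals. So $\log\mu(n,\ldots,n)=\Theta(n^{w-1})$, and \eqref{eq: sandwich} gives the claimed growth.

If $Z_C$ is D-finite, then so is $Z_C(x,\ldots,x)$, see \cite{Lipshitz}. The coefficients of the latter then satisfy a linear recurrence with polynomial coefficients, so the $N$-th one is at most $\exp(O(N\log N))$. For $w\geq3$ this is impossible, since the coefficient of $x^{Dn}$ is at least $2^{n^2/w}$.

\emph{The case $w\leq1$.} Call $t\in[n_i-1]$ an \defn{$i$-jump} of $\lambda$ if $\lambda_p\neq\lambda_{p+e_i}$ for some $p$ with $p_i=t$. Let $t>1$ be an $i$-jump. Replacing $\lambda_p$ by $\lambda_{p+e_i}$ for all $p$ with $p_i=t$ gives another family as in Lemma~\ref{lem: local}. By Proposition~\ref{prop: rigidity}, the two families differ at a point $p$ with $|J(p)|\leq1$. As $p_i=t$, we have $J(p)=\{i\}$. So the jump is visible on one of the at most $2^{D-1}$ edges of $[\n]$ in direction $i$. Along each edge the family changes fewer than $|\T|$ times, because $\preceq_i$ is a partial order. Hence $\lambda$ has at most $2^{D-1}|\T|$ jumps in each direction.

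Let $r(\m)$ be the number of elements of $\CP_C(\m)$ for which, in every direction $i$, all $t\in[m_i-1]$ are jumps. Merging equal consecutive layers of a family gives
\[
|\CP_C(\n)|=\sum_{\m\in\N_{>0}^D}r(\m)\prod_{i=1}^D\binom{n_i-1}{m_i-1}.
\]
Only finitely many $r(\m)$ are non-zero, so this is a polynomial in $\n$. \qed

\subsection{The walls of a group}
\label{sec: walls of groups}

\begin{proof}[Proof of Theorem~\ref{thm: groups}(1)]
If a circuit $K$ is contained in $O$, then $\rho_K$ has a fixed point in the box. This point lies in an even number of the sets $\rho_I(\lambda)$, so there is no solution. Assume now that no circuit is contained in $O$. Then $C$ acts freely on $Q$, and $\T$ consists of the order ideals that meet each orbit exactly once.

Call $\tau\in\mathbb{R}_{>0}^D$ \defn{generic} if it is orthogonal to no non-zero vector of $\{-1,0,1\}^D$. For such $\tau$ consider the order ideal
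\[
A(\tau)=\Big\{s\in Q:\ \sum_{i\in K}\tau_is_i<0\text{ for all circuits }K\Big\}.
\]
The linear form $\langle\tau,\cdot\rangle$ is injective on each orbit. Since the members of $C$ are disjoint unions of circuits, $s\in A(\tau)$ holds exactly if $s$ minimises this form on its orbit. So $A(\tau)\in\T$, and by Lemma~\ref{lem: local} every $\CP_C(\n)$ is non-empty.

Let $K$ be a circuit with $|K|\geq2$. Take $\varepsilon\in\{-1,0,1\}^D$ with support $K$ and with entries of both signs. Choose $\tau\in\mathbb{R}_{>0}^D$ with $\tau_j>\sum_{i\in K}\tau_i$ for all $j\notin K$, orthogonal to $\pm\varepsilon$ but to no other non-zero vector of $\{-1,0,1\}^D$. For small $\delta>0$ the vectors $\tau\pm\delta\varepsilon$ are generic. Put $A=A(\tau+\delta\varepsilon)$ and $A'=A(\tau-\delta\varepsilon)$.

No other circuit contains $K$. So the only sums in the definition which change sign are those over $K$, at points $s$ agreeing with $\pm\varepsilon$ on $K$. Thus the points of $A\setminus A'$ agree with $-\varepsilon$ on $K$, and those of $A'\setminus A$ agree with $\varepsilon$ on $K$. Moreover, the point which equals $-\varepsilon$ on $K$ and $-1$ elsewhere lies in $A\setminus A'$, because every other circuit contains some $j\notin K$. Hence $K$ and all its subsets are walls.

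Conversely, let $A,A'\in\T$ be distinct and let $s\in A\setminus A'$. Then $\rho_I(s)\in A'$ for some non-empty $I\in C$. Choose a circuit $K\subseteq I$, and let $u$ equal $s$ on $K$ and $-1$ elsewhere. From $u\leq s$ and $\rho_K(u)\leq\rho_I(s)$ we get $u\in A$ and $\rho_K(u)\in A'$. These are distinct points of one orbit, so $u\in A\setminus A'$ and $\rho_K(u)\in A'\setminus A$. They agree outside $K$, so any wall exhibited by $A$ and $A'$ is contained in $K$. They are also incomparable, since $A$ and $A'$ are ideals, and this forces $|K|\geq2$.

Finally, if all circuits have at most two elements, then there are no triangles and $Z_C$ is rational by Theorem~\ref{thm: formula}. Otherwise $w\geq3$, and $Z_C$ is not even D-finite by Theorem~\ref{thm: growth}.
\end{proof}

\subsection{An irrational generating function}
\label{sec: irrational}

We prove Theorem~\ref{thm: groups}(2) by constructing a set $C$ such that, for $O=\emptyset$,
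\begin{equation}
\label{eq: example}
|\CP_C(\n)|=\SC(2n_1,2n_2,2)=\binom{n_1+n_2}{n_1}^2.
\end{equation}
Identify $s\in Q$ with the set $\{i:s_i=1\}$. Then $\T$ consists of the simplicial complexes whose translates by the members of $C$ partition the set of all subsets of $[D]$.

Let $V=X\cup Y$ be a disjoint union with $|X|=7$ and $|Y|=8$. A \defn{labelling} $\ell$ consists of a bijection $h:V\to\F_2^4\setminus\{0\}$ and a vector $\sigma\in\F_2^4$ such that $h(Y)=T+\sigma$, where $T=h(X)\cup\{0\}$. Let $\theta_\ell$ be the additive map from the subsets of $\{1,2\}\cup V$ onto $\F_2^4\times\F_2$ given by
\[
\{1\}\mapsto(0,1),\qquad\{2\}\mapsto(\sigma,1),\qquad\{v\}\mapsto(h(v),0)\ \text{ for }v\in V,
\]
and let $C_\ell$ be its kernel.

For each $y\in Y$ the set $\{1,2,y\}$ lies in some $C_\ell$, as we can arrange $h(y)=\sigma$. Every three-element subset of $V$ also lies in some $C_\ell$. To see this, label its elements by the non-zero vectors of a two-dimensional subspace, and choose $\sigma$ outside this subspace. The four vectors of the subspace lie in distinct cosets of $\{0,\sigma\}$, so the labels extend to a labelling.

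Take a further index set $U$ which is large enough to admit a surjection $J\mapsto\ell(J)$ from its subsets onto the labellings. On the index set $\{1,2\}\cup V\cup U$ define
\[
C=\{I\cup J:\ J\subseteq U,\ I\in C_{\ell(J)}\}.
\]
Since $C$ contains $\emptyset$ and all singletons of $U$, no element of $\T$ has a vertex in $U$. Consequently $\T$ consists of the complexes on $\{1,2\}\cup V$ which every $\theta_\ell$ maps bijectively onto $\F_2^4\times\F_2$. They have $32$ faces.

There are four self-complementary complexes on three vertices $1,2,*$, namely the three edges and the complex of three isolated vertices. Given one of them, say $G$, define $\widehat G$ by replacing faces with bundles of eight sets: for $S\subseteq\{1,2\}$,
\[
S\ \longmapsto\ \{S\}\cup\{S\cup\{x\}:x\in X\},\qquad S\cup\{*\}\ \longmapsto\ \{S\cup\{y\}:y\in Y\}.
\]

\begin{lem}
The set $\T$ consists of the four complexes $\widehat G$.
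\end{lem}
\begin{proof}
The four sets $T\times\{b\}$ and $(T+\sigma)\times\{b\}$, $b\in\F_2$, partition $\F_2^4\times\F_2$. The map $\theta_\ell$ sends each bundle bijectively onto one of them. Two different bundles have the same image exactly if they come from complementary subsets of $\{1,2,*\}$. Hence $\widehat G\in\T$.

Conversely let $A\in\T$. No non-empty member of any $C_\ell$ is a disjoint union of two faces of $A$. If two elements of $V$ formed a face, then no third element of $V$ could be a vertex, and $A$ would have at most $16$ faces. So each face contains at most one element of $V$.

If $\{1,2\}$ is a face, then no $y\in Y$ is a vertex, and $A\subseteq\widehat G$ for the edge $G$ on $\{1,2\}$. If $2$ is not a vertex, then $A\subseteq\widehat G$ for the edge on $\{1,*\}$, and symmetrically if $1$ is not a vertex. In the remaining case $1$ and $2$ are vertices, and none of $\{1,2\}$, $\{1,y\}$, $\{2,y\}$ is a face. Then $A\subseteq\widehat G$ for the complex of three isolated vertices. Since $|A|=32=|\widehat G|$, equality holds in each case.
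\end{proof}

The map $G\mapsto\widehat G$ is an isomorphism for the orders $\preceq_1$ and $\preceq_2$. For $i\notin\{1,2\}$, every bundle contains a set avoiding $i$, so distinct elements of $\T$ are incomparable in $\preceq_i$. We now apply Lemma~\ref{lem: local} both to $C$ and to $\{\emptyset,\{1,2,*\}\}$. It shows that $\CP_C(\n)$ is in bijection with the self-complementary plane partitions in a $(2n_1,2n_2,2)$-box, and \eqref{eq: example} follows from \eqref{eq: Stanley}.

The edges on $\{1,*\}$ and $\{2,*\}$ exhibit the wall $\{1,2\}$, so $w=2$. If $Z_C$ were rational, then so would be
\[
\sum_{a,b\geq0}\binom{a+b}{a}^2x^{a+b}=\sum_{n\geq0}\binom{2n}{n}x^n=\frac1{\sqrt{1-4x}},
\]
which is false. By part (1), $C$ is not a group. This completes the proof of Theorem~\ref{thm: groups}. \qed

\begin{thebibliography}{10}

\bibitem{AnMui}
S.~An and H.~Mui.
\newblock Flip graphs on self-complementary ideals of chain products.
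\newblock arXiv:2401.01457, 2024.

\bibitem{Cheng}
Y.~Cheng.
\newblock Ehrhart reciprocity and forced factors in three plane-partition enumerators.
\newblock arXiv:2609.16765, 2026.

\bibitem{CLVZ}
G.~Cohen, S.~Litsyn, A.~Vardy, and G.~Z\'emor.
\newblock Tilings of binary spaces.
\newblock {\em SIAM J. Discrete Math.}, 9:393--412, 1996.

\bibitem{CM}
D.~Coppersmith and V.~S. Miller.
\newblock Binary non-tiles.
\newblock arXiv:0911.1388, 2009.

\bibitem{Inoue}
T.~Inoue.
\newblock A bijection between symmetric plane partitions and quasi transpose complementary plane partitions.
\newblock arXiv:2509.17064, 2025.

\bibitem{Lipshitz}
L.~Lipshitz.
\newblock D-finite power series.
\newblock {\em J. Algebra}, 122:353--373, 1989.

\bibitem{MacMahon}
P.~A. MacMahon.
\newblock {\em Combinatory Analysis, vol. 2}.
\newblock Cambridge University Press, 1916.

\bibitem{Phelps}
K.~T. Phelps.
\newblock A combinatorial construction of perfect codes.
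\newblock {\em SIAM J. Algebraic Discrete Methods}, 4:398--403, 1983.

\bibitem{SA}
F.~Schreier-Aigner.
\newblock Fully complementary higher dimensional partitions.
\newblock arXiv:2301.12272, 2023.

\bibitem{Stanley}
R.~P. Stanley.
\newblock Symmetries of plane partitions.
\newblock {\em J. Combin. Theory Ser. A}, 43:103--113, 1986.
\newblock Erratum 44:310, 1987.

\end{thebibliography}

\end{document}
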